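\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pre}{\le_{\mathrm{pre}}}
\newcommand{\suf}{\le_{\mathrm{suf}}}
\newcommand{\fac}{\le_{\mathrm{fac}}}
\newcommand{\SUB}{\mathtt{SUB}}
\newcommand{\CA}{\mathcal{C}}

\title{Word Equations, Counter Systems, and a Superexponential\\
Lower Bound for Shortest Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word equation asks for strings that make two concatenations of variables and
letters equal. The complexity of deciding whether such strings exist is tied to
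the length of a shortest solution. For equations with $n$ symbols, the best
upper bound on this length is doubly exponential, the known examples reach
$2^{\Omega(n)}$, and the truth is commonly believed to be exponential.
We show that no bound of the form $2^{O(n)}$ holds. We construct satisfiable
equations with $n$ symbols over a two-letter alphabet, without length or regular
constraints, all of whose solutions have length $2^{\Omega(n\log n)}$. Moreover,
every straight-line program for a solution has $\Omega(n^2)$ rules.

The proof identifies a class of non-quadratic systems whose solutions are
described exactly by the runs of a finite counter system. In this class, a
constant number of additional symbols forces the run through a prescribed
checkpoint. A single system of size $k$ can therefore be used repeatedly, each
time multiplying the length by $k$ at constant cost. The weaker conjectured
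bound $2^{\mathrm{poly}(n)}$, which would place satisfiability in NP, remains
open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Word equations are the basic constraints of string solving. A word equation
$L=R$ is a pair of words over constants and variables, and a solution replaces
the variables by constant words so that both sides spell the same word.
Makanin \cite{Makanin} proved that satisfiability is decidable. His theorem left
two central questions. The first is whether decidability survives the addition
of length constraints. Lin and Majumdar \cite{LM} approached it through counter
systems, and Gambhir \cite{Gambhir} has recently used their approach to answer
it in the negative. The second is the complexity of the unconstrained problem,
which is NP-hard and in PSPACE \cite{Plandowski04,Jez}.

A main route to the second question goes through the length of solutions. Let
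$N(n)$ be the largest length of a shortest solution, taken over all satisfiable
equations with at most $n$ symbols. Plandowski and Rytter \cite{PR} showed that
a shortest solution has a compressed description of size polynomial in $n$ and
$\log N(n)$. An exponential bound on $N(n)$ would thus give membership in NP.
Such a bound is widely expected (see, e.g., \cite{DJP}), although the best one
proved is doubly exponential \cite{Plandowski99,Jez}. The expectation has a
strong form, $N(n)=2^{O(n)}$, and a weak form, $N(n)\le 2^{p(n)}$ for a
polynomial $p$ (as in \cite{DKM}). The evidence so far has been consistent with
the strong form. Repeated doubling gives $N(n)=2^{\Omega(n)}$, and we know of no
better lower bound in the literature. In addition, Ko\'scielski and Pacholski
\cite{KP} proved that the highest power occurring in a shortest solution has
exponent $2^{\Theta(n)}$ in the worst case.

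In this paper, we disprove the strong form. Our main result
(Theorem~\ref{th:main}) is that
\[
   N(n)\ \ge\ 2^{\Omega(n\log n)}
\]
already over a two-letter alphabet. The same equations give a lower bound for
compressed solutions: every straight-line program for any of their solution
words has $\Omega(n^2)$ rules.

The first ingredient is a counter system for a class of non-quadratic equations.
For quadratic equations, in which no variable occurs more than twice, Lin and
Majumdar \cite{LM} turn the graph of Nielsen transformations into a counter
system whose counters are the lengths of the variables. In general that graph is
infinite. We define systems of prefix and suffix constraints that are described
by tokens placed on a finite \emph{board}, together with a Nielsen-style
transformation that just moves one token. The resulting counter system is
finite, and for a suitable board its control graph is a path.

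The second ingredient is a way to observe the run from within the equation. Some
of our variables stand for parts of infinite words. We show that the overlaps
between two of these infinite words correspond exactly to the moments at which
two given tokens meet. One new variable, required to be a suffix of the first
word and a prefix of the second, therefore forces such a meeting. On a path of
length $k$, we use this to send the run from one end to the other and back, $r$
times. Each round trip multiplies the lengths by at least $k$. This gives a
system of size $O(k+r)$ whose solutions have length at least $k^r-1$.

Several of the underlying ideas come from earlier work. The closest results on
the depth of Nielsen graphs are upper bounds: the diameter is polynomial for
regular equations (Day and Manea \cite{DM}) and for quadratic equations with a
linear side (Yonemoto \cite{Yonemoto}). Gambhir \cite{Gambhir} also obtains long
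words by running Nielsen transformations backwards, and uses tags to fix the
final state. He selects runs by means of length constraints, which are not
available here. Our systems can be read as discrete interval translation maps
\cite{BK}, and our transformation is in the spirit of the renormalisation schemes
for such maps \cite{BT,Bruin}. The analysis of overlaps is modelled on the study
of factor graphs by Arnoux and Rauzy \cite{AR}. The bound for straight-line
programs is a multi-scale version of the factor-counting lemma of Charikar et
al.\ \cite{Charikar}. All proofs below are self-contained.

Our result does not settle the complexity of word equations, since it is
compatible with the weak form of the conjecture. It also concerns the usual
measure of size, in which each occurrence of a variable or constant counts once.
Written in binary, our equations take $\Theta(n\log n)$ bits, so the lower bound
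is exponential in their bit length.

\section{Preliminaries}
\label{sec:prelim}

\noindent
\textbf{General notation:}
For integers $i\le j$, we write $[i,j]$ for $\{i,\ldots,j\}$. The empty word is
$\epsilon$, and $|w|$ is the length of the word $w$. We write $u\pre w$,
$u\suf w$ and $u\fac w$ to say that $u$ is a prefix, a suffix and a (contiguous)
factor of $w$, respectively.

\smallskip
\noindent
\textbf{Rays:}
A \emph{ray} is a word that is infinite to the left or infinite to the right. An
\emph{end segment} of a ray is a finite suffix in the first case and a finite
prefix in the second. Two rays of the same direction \emph{agree to depth}
$\ell$ if they have the same end segment of length $\ell$.

\smallskip
\noindent
\textbf{Word equations:}
Let $A$ be a finite alphabet of constants and $V$ a disjoint set of variables. A
\emph{system} is a finite set of word equations $L_i=R_i$ with
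$L_i,R_i\in(A\cup V)^*$. Its \emph{size} is $\sum_i(|L_i|+|R_i|)$. A
\emph{solution} is a homomorphism $\sigma:(A\cup V)^*\to A^*$ that fixes the
constants and satisfies $\sigma(L_i)=\sigma(R_i)$ for all $i$. For a single
equation $L=R$, we call $\sigma(L)$ the \emph{solution word}, and its length is
the length of the solution. We use $L\pre R$, $L\suf R$ and $L\fac R$ as
abbreviations for the equations $L\xi=R$, $\xi L=R$ and $\xi L\xi'=R$, with fresh
variables $\xi,\xi'$ each time.

\smallskip
\noindent
\textbf{Straight-line programs:}
A \emph{straight-line program} (SLP) is a list of rules $X\to YZ$, where $X$ is a
new nonterminal and each of $Y,Z$ is a letter or an earlier nonterminal. Each
nonterminal derives one word, its \emph{value}. The program generates the value
of its last nonterminal.

\smallskip
\noindent
\textbf{Counter systems:}
We need only a special case of the counter systems of \cite{LM}. There are
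finitely many control states and finitely many counters $z_v$, which hold
positive integers. Each transition is labelled $\SUB_{v,u}$ for some $u\ne v$. It
is enabled when $z_v>z_u$, and it replaces $z_v$ by $z_v-z_u$. The control states
and transitions form the \emph{control graph}. We write $(q,z)\to^*(q',z')$ if
there is a run between these two configurations, and $\mathbf 1$ for the vector
whose entries are all $1$.

\section{Solving Board Equations}
\label{sec:board}

We first define our systems and describe their solutions in terms of rays. We
then give a transformation that shortens a solution, followed by its inverse.
Finally, we show that certain factors of a solution determine their own
positions.

\subsection{Boards and their equations}

A \emph{board} consists of
\begin{itemize}
\item a finite set $T$ of \emph{tokens}, each of which is of one of two kinds,
      \emph{left} or \emph{right};
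\item a set $P$ of \emph{places}, with $|T|=|P|+1$;
\item for each place $p$, a left token $\lambda(p)$ and a right token $\rho(p)$,
      called the \emph{ends} of $p$.
\end{itemize}
Throughout, $f$ denotes a left token and $m$ a right token. A \emph{placement} is
a map $\pi:T\to P$. The ends of a place are fixed by the board and need not be
placed on it. The \emph{target} of a token $v$ under $\pi$ is the end of $\pi(v)$
whose kind is opposite to that of $v$.

If $\pi$ is onto, then exactly one place holds two tokens. We call $\pi$ a
\emph{state} if it is onto and these two tokens are of opposite kinds. They then
form the \emph{pair} of $\pi$. We fix a board and a state $\eta$, called the
\emph{home} state.

The alphabet has two letters $a_p,b_p$ for each place $p$, all distinct. The
system $E(\pi)$ has two variables $x_v,y_v$ for each token $v$, and the following
constraints:
\begin{align*}
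 y_f &\suf y_{\lambda(p)}\,a_p\,x_f, &
 x_f\,b_{\eta(f)} &\pre b_p\,y_{\rho(p)} && (f\text{ left},\ p=\pi(f)),\\
 y_m &\pre x_m\,b_p\,y_{\rho(p)}, &
 a_{\eta(m)}\,x_m &\suf y_{\lambda(p)}\,a_p && (m\text{ right},\ p=\pi(m)).
\end{align*}
Its size is $O(|T|)$. The definition has a \emph{mirror symmetry}, which reverses
all words and exchanges left with right, $\lambda$ with $\rho$, and $a_p$ with
$b_p$. We will state lemmas for left tokens and use them for both kinds.

It is convenient to replace the variables $y_v$ by infinite words. Given a
placement $\pi$ and a tuple $s=(s_v)_{v\in T}$ of words, define left-infinite
rays $W_f$ and right-infinite rays $W_m$ by
\begin{equation}
\label{eq:rays}
 W_f=W_{\lambda(p)}\,a_p\,s_f\quad(p=\pi(f)),\qquad\quad
 W_m=s_m\,b_p\,W_{\rho(p)}\quad(p=\pi(m)).
\end{equation}
Each unfolding of \eqref{eq:rays} produces at least one letter, so the rays exist
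and are unique. The rays of one kind depend only on the places and words of the
tokens of that kind. We call $(\pi,s)$ a \emph{model} if every token satisfies
its \emph{condition}:
\begin{equation}
\label{eq:model}
 s_f\,b_{\eta(f)}\pre b_p\,W_{\rho(p)}\quad(p=\pi(f)),\qquad\quad
 a_{\eta(m)}\,s_m\suf W_{\lambda(p)}\,a_p\quad(p=\pi(m)).
\end{equation}
The \emph{height} of the model is $\max_v|s_v|$. Note that the condition of $v$
inspects only the ray of the target of $v$, and only to depth $|s_v|$.

To picture a model, associate with each place $p$ the two-sided infinite word
\[
   X_p\ =\ W_{\lambda(p)}\,a_p\ \bullet\ b_p\,W_{\rho(p)},
\]
where the dot marks a position and is not a letter. A left token $f$ on $p$ cuts
$X_p$ at distance $|s_f|$ after the dot, and $W_f$ is everything before the cut.
A right token $m$ on $p$ cuts $X_p$ at distance $|s_m|$ before the dot, and $W_m$
is everything after the cut.

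\begin{proposition}
\label{prop:models}
If $\sigma$ solves $E(\pi)$, then $(\pi,(\sigma(x_v))_v)$ is a model, and each
$\sigma(y_v)$ is an end segment of $W_v$. Conversely, let $(\pi,s)$ be a model of
height at most $\ell$. Then $E(\pi)$ is solved by taking $s_v$ for $x_v$ and the
end segment of $W_v$ of length $\ell$ for $y_v$.
\end{proposition}
\begin{proof}
Let $\sigma$ be a solution. Chaining $i$ constraints of the form
$y_m\pre x_mb_py_{\rho(p)}$ gives $\sigma(y_m)\pre w\,\sigma(y_{m'})$ for some
right token $m'$ and some prefix $w$ of $W_m$ with $|w|\ge i$. Taking
$i\ge|\sigma(y_m)|$ shows that $\sigma(y_m)\pre W_m$. Left tokens are symmetric.
The other constraints of $E(\pi)$ now imply \eqref{eq:model}. For the converse,
by \eqref{eq:rays} and \eqref{eq:model} the two sides of each constraint are end
segments of the same ray, and the left side is not longer than the right side.
\end{proof}

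The next lemma controls the effect of changing a single token.

\begin{lemma}
\label{lm:depth}
Let $(W_v)$ be the rays of $(\pi,s)$, and let $(Y_v)$ be rays of the same
directions. Suppose that, with $Y$ in place of $W$, the two sides of every
equation in \eqref{eq:rays} agree to depth $\ell$. Then $Y_v$ and $W_v$ agree to
depth $\ell$ for all $v$.
\end{lemma}
\begin{proof}
Suppose that the two families agree to depth $i<\ell$. Each right-hand side in
\eqref{eq:rays} adds at least one letter, so the right-hand sides computed from
$Y$ and from $W$ agree to depth $i+1$. Hence so do the two families. The claim
follows by induction, starting from $i=0$.
\end{proof}

\subsection{A Nielsen-style transformation}

A Nielsen transformation removes one word from the beginning of a longer one. Our
analogue takes a token with a longest word, removes the word of its target, and
moves the token to the place of its target. We call this a \emph{push}.

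\begin{lemma}
\label{lm:push}
Let $(\pi,s)$ be a model of height $h\ge1$, and let $f$ be a left token with
$|s_f|=h$. Put $p=\pi(f)$, $m=\rho(p)$ and $q=\pi(m)$. Then
\[
   s_f=b_p\,s_m\,s'
\]
for some word $s'$. Moving $f$ to $q$ and replacing $s_f$ by $s'$ gives a model,
and its rays agree with the old rays to depth $h-1$.
\end{lemma}
\begin{proof}
The condition of $f$ says that
\[
   s_f\,b_{\eta(f)}\ \pre\ b_pW_m=b_p\,s_m\,b_q\,W_{\rho(q)}.
\]
If $|s_m|=h$, then $b_{\eta(f)}$ is the last letter of $s_m$. But by the
condition of $m$, the nonempty word $s_m$ ends with $a_q$. Hence $|s_m|\le h-1$.
It follows that $s_f=b_ps_ms'$ with $s'\,b_{\eta(f)}\pre b_qW_{\rho(q)}$. The
latter is the new condition of $f$. Since the rays of right tokens do not change,
all left tokens satisfy their conditions after the push.

By the condition of $m$, the ray $W_{\lambda(q)}a_qs'$ ends with $s_ms'$. So does
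$W_f$, and $|s_ms'|=h-1$. Thus the old rays satisfy the new equation for $f$ in
\eqref{eq:rays} to depth $h-1$, and they satisfy all other equations exactly. By
Lemma~\ref{lm:depth}, the old and new rays agree to depth $h-1$. For a left token
other than $f$ they even agree to depth $h$, because its equation is unchanged
and adds a letter.

It remains to check the condition of an arbitrary right token $m'$. It inspects
the ray of the target of $m'$ to depth $|s_{m'}|\le h$. So it is preserved,
unless the target is $f$ and $|s_{m'}|=h$. In that case, the old condition of
$m'$ would say that $a_{\eta(m')}$ is the first letter of $s_f$. That letter is
$b_p$, so this case does not occur.
\end{proof}

A push decreases $\sum_v|s_v|$, so repeated pushes lead to a model of height $0$.
If all words are empty, then \eqref{eq:model} says exactly that $\pi=\eta$. There
is therefore a unique model of height $0$, which we call the \emph{home model}.

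\subsection{Generating solutions by reversing the transformation}

Let $(\pi,s)$ be a model in which $\pi$ is a state with pair $\{f,m\}$, and let
$q=\pi(f)=\pi(m)$. The \emph{overlap} of the model is the word
\[
   \omega=s_m\,s_f .
\]
By \eqref{eq:model}, it is the factor of $X_q$ that consists of the $|s_m|$
letters before the dot and the $|s_f|$ letters after it. Together with
\eqref{eq:rays}, this gives
\begin{equation}
\label{eq:overlap}
   \omega\suf W_f\qquad\text{and}\qquad\omega\pre W_m .
\end{equation}

\begin{lemma}
\label{lm:pull}
In this situation, suppose that the height of $(\pi,s)$ is at most $|\omega|$,
and let $p$ be a place with $\rho(p)=m$. Moving $f$ to $p$ and replacing $s_f$ by
$b_p\,\omega$ gives a model, and pushing $f$ in that model gives back $(\pi,s)$.
\end{lemma}
\begin{proof}
The rays of right tokens do not change. The old condition of $f$ gives
\[
  b_p\,s_m\,s_f\,b_{\eta(f)}\ \pre\ b_p\,s_m\,b_q\,W_{\rho(q)}=b_pW_m,
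\]
which is its new condition. So all left tokens satisfy their conditions. Both
$W_f$ and $W_{\lambda(p)}a_pb_p\,\omega$ end with $\omega$. By
Lemma~\ref{lm:depth}, the old and new rays agree to depth $|\omega|$. As the old
height is at most $|\omega|$, the conditions of all right tokens are preserved.
Finally, $b_p\,\omega$ is the longest word of the new model, and by
Lemma~\ref{lm:push} pushing $f$ undoes the change.
\end{proof}

\subsection{Recognising positions from factors}

Fix a model. For $\ell\ge1$, a place $p$ and $i\in[0,\ell]$, the \emph{window}
$w_\ell(p,i)$ is the factor of $X_p$ that consists of the $i$ letters before the
dot and the $\ell-i$ letters after it. Windows of length $\ell$ depend on the
rays only to depth $\ell-1$. If the height is at most $\ell$, then
\eqref{eq:rays} and \eqref{eq:model} give
\begin{equation}
\label{eq:endwindows}
   w_\ell(\pi(f),\ell-|s_f|)\suf W_f,\qquad\quad w_\ell(\pi(m),|s_m|)\pre W_m
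\end{equation}
for all left tokens $f$ and right tokens $m$.

\begin{lemma}
\label{lm:windows}
In every model and for every $\ell\ge1$, if $w_\ell(p,i)=w_\ell(q,j)$, then $p=q$
and $i=j$.
\end{lemma}
\begin{proof}
We use induction on $\ell$, for all models at once. The windows of length $1$ are
the distinct letters $a_p$ and $b_p$. Assume the claim for $\ell$, and suppose
that $w=w_{\ell+1}(p,i)=w_{\ell+1}(q,j)$ with $i\le j$. By Lemma~\ref{lm:push}, a
push at height greater than $\ell$ preserves the rays to depth $\ell$, and hence
preserves all windows of length $\ell+1$. So we may assume that the height is at
most $\ell$. There are three cases.
\begin{itemize}
\item $j\le\ell$. Deleting the last letter of $w$ gives
      $w_\ell(p,i)=w_\ell(q,j)$, and the induction hypothesis applies.
\item $i\ge1$. Deleting the first letter of $w$ gives
      $w_\ell(p,i-1)=w_\ell(q,j-1)$, and the induction hypothesis applies.
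\item $i=0$ and $j=\ell+1$. Put $m=\rho(p)$ and $f=\lambda(q)$, so that
      $w\pre b_pW_m$ and $w\suf W_fa_q$. Delete the first, respectively the
      last, letter of $w$ and use \eqref{eq:endwindows}. We obtain
      \[
        w_\ell(\pi(m),|s_m|)=w_\ell(q,\ell),\qquad
        w_\ell(p,0)=w_\ell(\pi(f),\ell-|s_f|).
      \]
      By the induction hypothesis, $|s_m|=|s_f|=\ell$ and $\pi(f)=p$. Thus $f$
      has a longest word, and its target $m$ has a word of the same length. This
      contradicts Lemma~\ref{lm:push}.\qedhere
\end{itemize}
\end{proof}

\section{Reduction to Counter Systems}
\label{sec:reduce}

In this section, we associate a counter system $\CA$ with the board and prove the
following analogue of the reduction for quadratic equations in \cite{LM}. We then
show how an equation can refer to intermediate configurations of a run.

\begin{theorem}
\label{th:reduce}
For every state $\pi$,
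\[
 \bigl\{(|\sigma(x_v)|+1)_{v\in T} : \sigma\text{ solves }E(\pi)\bigr\}
 \ =\ \bigl\{z : (\pi,z)\to^*(\eta,\mathbf 1)\text{ in }\CA\bigr\}.
\]
\end{theorem}

The control states of $\CA$ are the states of the board, and there is a counter
$z_v$ for each token $v$. Let $\pi$ be a state, let $v$ belong to its pair, and
let $u$ be the target of $v$. Moving $v$ to $\pi(u)$ gives a state $\pi'$ with
pair $\{u,v\}$. (If $\pi(u)=\pi(v)$, then $\pi'=\pi$.) We add a transition from
$\pi$ to $\pi'$ labelled $\SUB_{v,u}$. The \emph{configuration} of a model
$(\pi,s)$ is $(\pi,z)$, where $z_v=|s_v|+1$.

We will read runs backwards, so that the words grow. An \emph{ascent} is a
sequence $M_0,\ldots,M_K$ of models whose placements are states, such that $M_0$
is the home model and each $M_{i-1}$ results from $M_i$ by a push. We call the
passage from $M_{i-1}$ to $M_i$ \emph{step} $i$, and we say that it \emph{moves}
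the token of that push. We write $\omega_i$ for the overlap of $M_i$.

\begin{lemma}
\label{lm:ascent}
Every ascent has the following properties.
\begin{enumerate}
\item[(1)] The configurations of $M_K,\ldots,M_0$ form a run of $\CA$.
\item[(2)] The token moved in step $i$ receives the word $\omega_{i-1}$ extended
      by one letter, and this word is a factor of $\omega_i$. In particular,
      $\omega_{i-1}$ is a proper factor of $\omega_i$, and each $M_i$ has height
      at most $|\omega_i|$.
\item[(3)] The rays of $M_i,M_{i+1},\ldots,M_K$ agree to depth $|\omega_i|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be the token pushed in $M_i$, and let $u$ be its target. If $v$ were
alone on its place, then $u$ would be elsewhere, and the push would leave that
place empty. So $v$ belongs to the pair of $M_i$, and the pair of $M_{i-1}$ is
$\{u,v\}$. By Lemma~\ref{lm:push}, the push subtracts $|s_u|+1=z_u$ from $z_v$.
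This proves (1).

The same lemma shows that the word of $v$ in $M_i$ is $b_p\,\omega_{i-1}$ or
$\omega_{i-1}a_p$, where $p$ is the place of $v$ in $M_i$. This is a longest word
of $M_i$. It is a factor of $\omega_i$ because $v$ belongs to the pair. This
proves (2). Finally, the push from $M_{j+1}$ to $M_j$ takes place at height
$|\omega_j|+1$, so it preserves the rays to depth $|\omega_j|$. For $j\ge i$ we
have $|\omega_j|\ge|\omega_i|$, which proves (3).
\end{proof}

\begin{lemma}
\label{lm:exist}
Every model whose placement is a state is the last model of an ascent. Moreover,
every path to $\eta$ in the control graph of $\CA$ is the control path of the run
given by some ascent.
\end{lemma}
\begin{proof}
Push the given model until it becomes the home model. A push moves a token to a
place that is already occupied, so the set of occupied places never grows. Since
$\eta$ is onto, every placement on the way is onto. After a push, the pushed
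token shares a place with a token of the opposite kind. So all these placements
are states, and the reversed sequence is an ascent.

For the second claim, we use induction on the length of the path. The empty path
is given by the home model. Let the first transition lead from $\pi$ to $\pi'$
with label $\SUB_{v,u}$, and take an ascent for the rest of the path. Its last
model has pair $\{u,v\}$, and $u$ is an end of the place $\pi(v)$. By
Lemma~\ref{lm:ascent}(2), we can apply Lemma~\ref{lm:pull} to move $v$ to
$\pi(v)$. This extends the ascent as required.
\end{proof}

Theorem~\ref{th:reduce} follows from Proposition~\ref{prop:models} and these two
lemmas, because a run that ends in $(\eta,\mathbf 1)$ is determined by its control
path.

\subsubsection*{Extension to runs with checkpoints}

By Lemma~\ref{lm:ascent}(3), the overlap of each model of an ascent is still
visible in the rays of the last model. The next theorem says that these rays have
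no other overlaps. This is what allows a constraint of constant size to force two
tokens to meet.

\begin{theorem}
\label{th:checkpoint}
Let $M_0,\ldots,M_K$ be an ascent, and let $(W_v)$ be the rays of $M_K$. For a
left token $f$, a right token $m$ and a nonempty word $t$, the following are
equivalent:
\begin{enumerate}
\item[(1)] $t\suf W_f$ and $t\pre W_m$.
\item[(2)] There is an $i$ such that the pair of $M_i$ is $\{f,m\}$ and
      $t=\omega_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (2) implies (1) follows from \eqref{eq:overlap} and
Lemma~\ref{lm:ascent}(3). Assume (1) and put $\ell=|t|$. Let $M_i=(\pi,s)$ be the
last model of the ascent whose height is at most $\ell$. The pushes that lead
from $M_K$ to $M_i$ take place at heights greater than $\ell$, so they preserve
the rays to depth $\ell$. Hence (1) also holds for the rays of $M_i$. By
\eqref{eq:endwindows}, in $M_i$ we have
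\[
   w_\ell(\pi(f),\ell-|s_f|)=t=w_\ell(\pi(m),|s_m|).
\]
Lemma~\ref{lm:windows} gives $\pi(f)=\pi(m)$ and $\ell=|s_m|+|s_f|$. So $\{f,m\}$
is the pair of $M_i$, and $t=s_ms_f=\omega_i$.
\end{proof}

\section{Lower Bounds via Repeated Traversals}
\label{sec:lower}

\subsection{One round trip through a corridor}

Let $k\ge2$ be even. The \emph{corridor} of length $k$ is the following board.
Its tokens are $0,1,\ldots,k+1$, where even tokens are left and odd tokens are
right. Its places are $0,1,\ldots,k$. The ends of place $j$ are the tokens $j-1$
and $j+2$, where $-1$ is read as $1$, and $k+2$ is read as $k$. These two tokens
have opposite parity, as required. For $j\in[0,k]$, define
\[
   \pi_j(v)=\begin{cases} v & \text{if } v\le j,\\ v-1 & \text{if } v>j.\end{cases}
\]
This is a state with pair $\{j,j+1\}$ on place $j$. The home state is
$\eta=\pi_0$.

In $\pi_j$, the target of token $j$ is $j-1$ and the target of token $j+1$ is
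$j+2$, with the same conventions at the two ends. Hence the transitions leaving
$\pi_0,\ldots,\pi_k$ are exactly
\[
 \pi_j\xrightarrow{\ \SUB_{j,j-1}\ }\pi_{j-1},\qquad
 \pi_{j-1}\xrightarrow{\ \SUB_{j,j+1}\ }\pi_j\qquad(j\in[1,k]),
\]
together with a loop $\SUB_{0,1}$ at $\pi_0$ and a loop $\SUB_{k+1,k}$ at
$\pi_k$.

From now on, all ascents end with placement $\pi_0$. By
Lemma~\ref{lm:ascent}(1), they visit only $\pi_0,\ldots,\pi_k$, and their steps
are the reversed transitions:
\begin{itemize}
\item a step from $\pi_{j-1}$ to $\pi_j$ moves token $j$ and adds $z_{j-1}$ to
      $z_j$;
\item a step from $\pi_j$ to $\pi_{j-1}$ moves token $j$ and adds $z_{j+1}$ to
      $z_j$;
\item a step that stays at $\pi_0$ or $\pi_k$ increases $z_0$ or $z_{k+1}$,
      respectively.
\end{itemize}

\begin{example}
For $k=2$, one round trip gives the following ascent. The words $s_0$ and $s_3$
remain empty.
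\[
\begin{array}{c|l|l|l|c}
 \text{placement} & s_1 & s_2 & \text{overlap} & (z_0,z_1,z_2,z_3)\\ \hline
 \pi_0 & \epsilon & \epsilon & \epsilon & (1,1,1,1)\\
 \pi_1 & a_1 & \epsilon & a_1 & (1,2,1,1)\\
 \pi_2 & a_1 & b_2a_1 & b_2a_1 & (1,2,3,1)\\
 \pi_1 & a_1 & b_1b_2a_1 & a_1b_1b_2a_1 & (1,2,4,1)\\
 \pi_0 & a_1b_1b_2a_1a_0 & b_1b_2a_1 & a_1b_1b_2a_1a_0 & (1,6,4,1)
\end{array}
\]
\end{example}

For a model $M$, let $\mu(M)=\min\{z_1,\ldots,z_k\}$.

\begin{lemma}
\label{lm:trip}
Let $i\le i'\le i''$, and suppose that the models $M_i,M_{i'},M_{i''}$ of an
ascent have placements $\pi_0,\pi_k,\pi_0$. Then $\mu(M_{i''})\ge k\,\mu(M_i)$.
\end{lemma}
\begin{proof}
Put $\mu=\mu(M_i)$. No counter decreases along an ascent. Between $i$ and $i'$,
the first visits to $\pi_1,\ldots,\pi_k$ occur in this order. The first visit to
$\pi_j$ comes from $\pi_{j-1}$, so it adds $z_{j-1}$ to $z_j$. By induction on
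$j$, we have $z_j\ge j\mu$ after this visit. Thus $z_k\ge k\mu$ in $M_{i'}$.

Between $i'$ and $i''$, the first visits to $\pi_{k-1},\ldots,\pi_0$ occur in this
order, and the first visit to $\pi_{j-1}$ adds $z_{j+1}$ to $z_j$. By downward
induction on $j$, starting from $j=k$, we have $z_j\ge k\mu$ after this visit.
\end{proof}

\subsection{An extension to many round trips}

Let $r\ge1$. Put $e(i)=k$ for odd $i$ and $e(i)=0$ for even $i$. The system
$S(k,r)$ consists of the system $E(\pi_0)$ of the corridor, together with new
variables $t_1,\ldots,t_{2r}$ and the constraints
\begin{gather*}
   t_i\suf y_{e(i)},\qquad t_i\pre y_{e(i)+1}\qquad(i\in[1,2r]),\\
   a_1\fac t_1\fac t_2\fac\cdots\fac t_{2r}.
\end{gather*}
Its size is $O(k+r)$.

\begin{theorem}
\label{th:length}
The system $S(k,r)$ is satisfiable, and every solution $\sigma$ satisfies
$|\sigma(t_{2r})|\ge k^r-1$.
\end{theorem}
\begin{proof}
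We first construct a solution. By Lemma~\ref{lm:exist}, there is an ascent of
$K=2rk$ steps that goes straight from $\pi_0$ to $\pi_k$ and back, $r$ times. Its
first step gives token $1$ the word $a_1$, so $\omega_1=a_1$. Apply
Proposition~\ref{prop:models} to $M_K$ with $\ell=|\omega_K|$, and take
$\omega_{ik}$ for $t_i$. The pair of $M_{ik}$ is $\{e(i),e(i)+1\}$. So the prefix
and suffix constraints on $t_i$ hold by Theorem~\ref{th:checkpoint}. The factor
constraints hold by Lemma~\ref{lm:ascent}(2).

Now let $\sigma$ be any solution. By Proposition~\ref{prop:models} and
Lemma~\ref{lm:exist}, it gives an ascent $M_0,\ldots,M_K$ such that the words
$\sigma(y_v)$ are end segments of the rays of $M_K$. Each $\sigma(t_i)$ is
nonempty, since it contains $a_1$. By Theorem~\ref{th:checkpoint}, there are
indices $\tau_i$ such that
\begin{equation}
\label{eq:times}
   M_{\tau_i}\text{ has placement }\pi_{e(i)}\qquad\text{and}\qquad
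   \sigma(t_i)=\omega_{\tau_i}.
\end{equation}
The overlaps strictly increase in length along the ascent, and
$|\sigma(t_i)|\le|\sigma(t_{i+1})|$. Hence $\tau_1\le\cdots\le\tau_{2r}$. The home
model has placement $\pi_0$ and $\mu(M_0)=1$. Applying Lemma~\ref{lm:trip} $r$
times gives $\mu(M_{\tau_{2r}})\ge k^r$. The pair of $M_{\tau_{2r}}$ is $\{0,1\}$,
so its overlap has length at least $z_1-1\ge k^r-1$.
\end{proof}

\begin{remark}
The analysis of this family is tight up to a constant factor in the exponent. A
straight traversal multiplies the largest counter by at most $k+1$, so the
solution constructed above has length $k^{O(r)}$.
\end{remark}

\subsection{Compressed solutions}

A lower bound on the length of a word gives only a logarithmic lower bound on the
size of an SLP for it, here $\Omega(r\log k)$. The solutions of $S(k,r)$ in fact
need many more rules.

\begin{theorem}
\label{th:slp}
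Let $k\ge4$, and let $\sigma$ be a solution of $S(k,r)$. Every SLP for a word
that contains $\sigma(t_{2r})$ as a factor has at least $(k-2)(r-1)/3$ rules.
\end{theorem}

To prove this, we show that a solution has many distinct factors at each of many
scales, and then that each scale needs its own rules.

\begin{lemma}
\label{lm:factors}
Let $\sigma$ be a solution of $S(k,r)$, let $1\le i\le 2r-2$, and put
$\ell=|\sigma(t_i)|$. Then $\sigma(t_{i+2})$ has at least $(k-1)\ell$ distinct
factors of length $\ell$.
\end{lemma}
\begin{proof}
Take the ascent and the indices from \eqref{eq:times}. By
Lemma~\ref{lm:ascent}(3), all models from $M_{\tau_i}$ onwards have the same
windows of length $\ell$. Between $\tau_i$ and $\tau_{i+1}$, the ascent crosses
the corridor, so it moves each of the tokens $1,\ldots,k$. By
Lemma~\ref{lm:ascent}(2), each of these tokens has a word longer than $\ell$ from
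then on.

Between $\tau_{i+1}$ and $\tau_{i+2}$, the ascent visits $\pi_j$ for each
$j\in[1,k-1]$. At such a visit, both tokens of the pair lie in $[1,k]$. So the
overlap extends more than $\ell$ letters on both sides of the dot in $X_j$, and it
contains all the windows $w_\ell(j,0),\ldots,w_\ell(j,\ell)$. This overlap is a
factor of $\omega_{\tau_{i+2}}=\sigma(t_{i+2})$. By Lemma~\ref{lm:windows}, the
$(k-1)(\ell+1)$ windows obtained in this way are distinct words.
\end{proof}

\begin{lemma}
\label{lm:scales}
Let $d\ge2$, and let $u_1,\ldots,u_r$ be factors of a word $w$, with $|u_1|\ge2$.
Suppose that, for each $i<r$, the word $u_{i+1}$ has at least $d\,|u_i|$ distinct
factors of length $|u_i|$. Then every SLP for $w$ has at least $(d-1)(r-1)/3$
rules.
\end{lemma}
\begin{proof}
Put $\ell_i=|u_i|$. The hypothesis implies $\ell_{i+1}\ge2\ell_i$. Define the
\emph{weight} $\gamma$ of a rule $X\to YZ$ as the length of the shorter of the
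values of $Y$ and $Z$. In the derivation tree of $w$, each inner node has the
weight of its rule. It also has a \emph{cut}, which is the position in $w$ between
the words derived by its two children.

Fix $i<r$ and an occurrence of $u_{i+1}$ in $w$. Assign each occurrence of a
factor of length $\ell_i$ inside it to the lowest node that covers that factor.
As $\ell_i\ge2$, the factor has letters on both sides of the cut of this node. It
is determined by the rule of the node and by the number of its letters that lie
in the shorter child. So the nodes of a rule of weight $\gamma$ together account
for at most $\min(\gamma,\ell_i)$ distinct factors.

Suppose that a node of weight at least $\ell_{i+1}$ is assigned a factor. Then
its cut lies strictly inside the fixed occurrence of $u_{i+1}$, and the node
covers this whole occurrence. It is therefore the lowest node that covers the
occurrence. Hence there is at most one such node, and it accounts for at most
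$\ell_i$ factors. Counting the factors and dividing by $\ell_i$, we obtain
\[
   d-1\ \le\ \sum_{\text{rules with }\gamma<\ell_{i+1}}\min(\gamma/\ell_i,\,1).
\]
Now sum over $i<r$. Consider a rule of weight $\gamma$ that appears in some of
these sums, and let $i_0$ be the least index with $\gamma<\ell_{i_0+1}$. The rule
contributes at most $1$ for $i=i_0$. For $i>i_0$, it contributes at most
$\ell_{i_0+1}/\ell_i\le2^{i_0+1-i}$. Its total contribution is thus at most $3$,
which proves the lemma.
\end{proof}

Theorem~\ref{th:slp} follows by applying Lemma~\ref{lm:scales} with $d=k-1$ and
$u_i=\sigma(t_{2i})$. The factor counts are given by Lemma~\ref{lm:factors}. Since
$\sigma$ also solves $S(k,1)$, Theorem~\ref{th:length} gives $|u_1|\ge k-1\ge2$.

\subsection{Application to a single equation over two letters}

We can now prove the main result.

\begin{theorem}
\label{th:main}
There is a constant $c>0$ with the following property. For every sufficiently
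large $n$, there is a satisfiable word equation of size at most $n$ over the
alphabet $\{0,1\}$ such that
\begin{enumerate}
\item[(1)] every solution word has length at least $2^{c\,n\log n}$, and
\item[(2)] every SLP for a solution word has at least $c\,n^2$ rules.
\end{enumerate}
\end{theorem}

The reductions to two letters and to one equation are variants of standard ones
(see \cite{Diekert}). We give the details, since the size must remain linear and
both lower bounds must be preserved.

\begin{proof}
Let $k\ge4$ be even. Write $S(k,r)$ as a system of equations, including the fresh
variables of the abbreviations, and fix one of its solutions $\sigma_0$. List its
constants as $c_1,\ldots,c_H$, where $H=2(k+1)$.

\smallskip
\noindent
\emph{Two letters.}
Introduce variables $C_1,\ldots,C_H$ with the equations $C_1=10$ and
$C_{i+1}=1\,C_i$ for $i<H$. These force $C_i$ to be $1^i0$. In $S(k,r)$, replace
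each constant $c_i$ by $C_i$. Delete each variable $\xi$ of $S(k,r)$ with
$\sigma_0(\xi)=\epsilon$, and replace each of its other variables $\xi$ by $\xi0$.
Together with the equations for the $C_i$, this gives a system $S'$ of size
$O(k+r)$. It is satisfiable: encode each nonempty $\sigma_0(\xi)$ by
$c_i\mapsto1^i0$, and drop the final $0$.

To decode solutions, consider the monoid $D=\{\epsilon\}\cup\{0,1\}^*0$, which is
freely generated by the words $1^i0$ with $i\ge0$. Define a homomorphism $\delta$
on $D$ by $\delta(1^i0)=c_i$ for $i\in[1,H]$, and $\delta(1^i0)=c_1$ otherwise. It
does not increase lengths. Given a solution $\sigma'$ of $S'$, put
$\sigma(\xi)=\epsilon$ for the deleted variables and
$\sigma(\xi)=\delta(\sigma'(\xi)0)$ for the others. Applying $\delta$ to the
translated equations shows that $\sigma$ solves $S(k,r)$. Note that $t_{2r}$ was
not deleted, since $\sigma_0(t_{2r})$ is nonempty.

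\smallskip
\noindent
\emph{One equation.}
Let $L_1=R_1,\ldots,L_J=R_J$ be the equations of $S'$. Consider the equation
\begin{equation}
\label{eq:single}
  (L_10\,L_20\cdots L_J0)\,(L_11\,L_21\cdots L_J1)
  \ =\ (R_10\,R_20\cdots R_J0)\,(R_11\,R_21\cdots R_J1),
\end{equation}
which also has size $O(k+r)$. Every solution of $S'$ solves it. Conversely, under
any substitution the two bracketed halves of one side have the same length, and
they differ exactly at the positions of the displayed separators. In a solution
of \eqref{eq:single}, the separators therefore have the same positions on both
sides, and each $L_i=R_i$ holds. So \eqref{eq:single} and $S'$ have the same
solutions.

\smallskip
\noindent
\emph{The lower bounds.}
Let $w$ be the solution word of a solution $\sigma'$ of \eqref{eq:single}, and let
$\sigma$ be the decoded solution of $S(k,r)$. The word $\sigma'(t_{2r})0$ occurs
in the first half of $w$, directly after a prefix that belongs to $D$. By
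Theorem~\ref{th:length},
\[
   |w|\ \ge\ |\sigma'(t_{2r})0|\ \ge\ |\sigma(t_{2r})|\ \ge\ k^r-1 .
\]
Moreover, $\sigma(t_{2r})$ is a factor of $\delta(w0)$.

Suppose that $w$ has an SLP with $g$ rules, and add one rule to generate $w0$. For
each nonterminal or letter $Y$ whose value contains $0$, take the part of this
value that starts after the first $0$ and ends with the last $0$. Let $Y^\circ$ be
the image of this possibly empty part under $\delta$. Consider a rule $X\to YZ$.
If exactly one of $Y,Z$ has a value containing $0$, then $X^\circ$ equals
$Y^\circ$ or $Z^\circ$. If both do, then $X^\circ=Y^\circ c_iZ^\circ$ for some
$i$. So all nonempty words $X^\circ$ can be derived with at most $2(g+1)$ rules.
At most one more rule adds the first letter of $\delta(w0)$.
Theorem~\ref{th:slp} now gives
\[
   2g+3\ \ge\ (k-2)(r-1)/3 .
\]

Finally, take $r=k$. The size of \eqref{eq:single} is then at most $\kappa k$ for
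an absolute constant $\kappa$. Let $k$ be the largest even integer with
$\kappa k\le n$. The two bounds become $|w|\ge k^k-1=2^{\Omega(n\log n)}$ and
$g=\Omega(n^2)$.
\end{proof}

\begin{remark}
Both bounds also hold for systems in which every variable occurs at most three
times, which is one more than in the quadratic case. It suffices to rename the
occurrences of each variable $\xi$ in \eqref{eq:single} as $\xi_1,\xi_2,\ldots$
and to add the equations $\xi_1=\xi_2$, $\xi_2=\xi_3$, and so on. The size remains
linear.
\end{remark}

\section{Conclusion}

We have shown that the shortest solutions of word equations of size $n$ can have
length $2^{\Omega(n\log n)}$, and that compressed solutions can require
$\Omega(n^2)$ rules. By the upper bound of \cite{KP}, the highest powers in these
shortest solutions have exponent only $2^{O(n)}$. The additional growth comes from
using the same part of the equation at many scales. To obtain it, we extended the
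counter-system view of Nielsen transformations to a class of non-quadratic
systems, and we showed that overlaps act as checkpoints in the runs.

The main open question is still whether $N(n)\le2^{\mathrm{poly}(n)}$. We do not
know of any family that exceeds $2^{O(n\log n)}$. Boards give a concrete test case
for further progress. By Proposition~\ref{prop:models} and
Lemmas~\ref{lm:ascent} and~\ref{lm:exist}, for a state $\pi$ the system $E(\pi)$
is satisfiable exactly when the control graph of $\CA$ has a path from $\pi$ to
$\eta$. This is a finite token puzzle with two moves in each state, and it
involves neither words nor counters. If word equations are in NP, then so is this
puzzle. If the puzzle is PSPACE-hard, then word equations are PSPACE-complete. We
do not know whether every solvable instance of the puzzle can be solved in
polynomially many moves.

\end{document}
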